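\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\br}{\beta_{\mathrm r}}
\newcommand{\bi}{\beta_{\mathrm i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tL}{t_{\mathrm L}}
\newcommand{\tS}{t_{\mathrm S}}
\newcommand{\rI}{\mathrm I}
\newcommand{\rO}{\mathrm O}

\title{A Sharp One-Quarter Bound for 2-Cluster Bistability\\
of Mean-Coupled Stuart-Landau Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ensemble of mean-coupled Stuart-Landau oscillators can have two stable
2-cluster states with the same cluster sizes and reversed order of the
amplitudes. In the cubic truncation on the center manifold of the Benjamin-Feir
instability, this requires at least $1/3$ of the oscillators in each cluster.
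We solve the problem for the untruncated equations, for all parameters and all
ensemble sizes. Such a pair of unbalanced states exists for some parameter
values if and only if the smaller cluster holds more than $1/4$ of the
oscillators. We also prove the bound $1/3$ in an explicit region of strong
coupling, and show that it fails arbitrarily close to the cluster singularity
for shear $0<\gamma\le\sqrt3$. Finally, two stable states with the same order
of the amplitudes coexist for arbitrarily unbalanced clusters at large shear.
\end{abstract}

\section{Introduction}

Identical oscillators that respond to a common signal need not behave
identically. Electrodes sharing a resistor, for instance, may divide into groups
that are synchronized internally but differ in amplitude and phase. Many such
cluster states can be stable at once, and even the sizes of the groups may not
determine the state. Here we ask how unequal the groups can be when this happens.

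The standard model is the Stuart-Landau ensemble~\cite{HR,NK}
\begin{equation}
\dot W_k=W_k-c\,|W_k|^2W_k+\beta\left(\langle\mathbf W\rangle-W_k\right),
\qquad k=1,\dots,N,
\label{eq:sle}
\end{equation}
where $c=1+i\gamma$ contains the shear $\gamma$, $\beta=\br+i\bi$ is the
coupling, and $\langle\mathbf W\rangle$ is the mean of the $W_k\in\mathbb C$.
By a \emph{2-cluster state} we mean a solution in which $N_j$ oscillators equal
$w_je^{i\omega t}$, with $N_1+N_2=N$ and $|w_1|<|w_2|$. Cluster 1 is the
\emph{inner} and cluster 2 the \emph{outer} cluster. We put $p_j=N_j/N$ and
$p=\min(p_1,p_2)$. A state is \emph{stable} if, in the corotating frame, all
eigenvalues except the simple zero due to phase shifts have negative real part.

Unbalanced 2-cluster states arise in saddle-node bifurcations~\cite{Banaji},
which meet at the \emph{cluster singularity} $\beta=-c\,e^{i\pi/3}$~\cite{KHK}.
Kemeth, Fiedler, Haugland and Krischer~\cite{KFHK} studied this point through a
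cubic truncation on the center manifold. They found coexisting stable states
with the same cluster sizes, one with the majority in the inner cluster and one
with the majority in the outer cluster. We call this a \emph{reversed pair}.
Their analysis restricts such pairs to $p>1/3$ regardless of the parameters, and
they suggested that this limit is general. The special role of $1/3$ is also
familiar from $\mathbf S_N$-equivariant bifurcation theory~\cite{GS,DS}, and the
heteroclinic dynamics of the cubic equation is treated in Ref.~\cite{FHKK}.

For the full system, balanced states are known in closed
form~\cite{AEK,RLS,KHK}. Ku, Girvan and Ott~\cite{KGO} computed unbalanced
states and their stability numerically, including two different stable fixed
points of the 2-cluster equations. Thom\'e, Wolfrum and Krischer~\cite{TWK}
continued their bifurcations numerically far from the cluster singularity for
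$\gamma=2$. We know of no earlier bound on the cluster sizes of bistable states
that is proved for Eq.~\eqref{eq:sle} itself. Our main result is that the sharp
bound for reversed pairs is $p>1/4$.

Sections~\ref{sec:var} and~\ref{sec:stab} set up coordinates for the 2-cluster
states and express stability in them. Section~\ref{sec:quarter} establishes the
bound $1/4$. Section~\ref{sec:third} examines where the bound $1/3$ survives and
treats pairs that are not reversed. Longer calculations are collected in the
appendices.

\section{Variable transformation for 2-cluster states}
\label{sec:var}

Let $g=\im(-\beta/c)=(\gamma\br-\bi)/|c|^2$. Stable states persist under small
changes of $\bi$, and complex conjugation maps $(\gamma,\bi)$ to
$(-\gamma,-\bi)$. We may therefore assume $g>0$. Define real parameters
$\tau,\kappa$ by
\begin{equation}
\beta=-g\,c\,(\tau+i),\qquad \kappa=(1-\br)/g .
\label{eq:par}
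\end{equation}
Then $1/g=\kappa+\gamma-\tau$. Every triple $(\gamma,\tau,\kappa)$ with
$\kappa+\gamma-\tau>0$ comes from a unique $\beta$, and we call it
\emph{admissible}.

With $\mu=1-\beta-i\omega$ and $Z=p_1w_1+p_2w_2$, a 2-cluster state satisfies
\begin{equation}
(\mu-c|w_j|^2)\,w_j=-\beta Z .
\label{eq:fix}
\end{equation}
Here $Z\ne0$, since $Z=0$ would force $|w_1|=|w_2|$. Distinct $w_j$ of equal
modulus require $Z=0$ and hence $N_1=N_2$, so our definition omits no unbalanced
state.

Averaging gives $-c/\beta=\sum_jp_j/(\mu/c-|w_j|^2)$, so that
$q=\im(\mu/c)>0$. We introduce real variables $s$, $t_1>t_2$ and $\nu$ by
\[
\mu/c=q(s+i),\qquad |w_j|^2=q(s-t_j),\qquad \nu=g/q .
\]
The averaged equation and the condition $\re\mu=1-\br$ become
\begin{equation}
\frac1{\nu(\tau+i)}=\frac{p_1}{t_1+i}+\frac{p_2}{t_2+i},
\qquad s=\gamma+\kappa\nu .
\label{eq:self}
\end{equation}
By Eq.~\eqref{eq:fix}, the cubic $(s-t)(1+t^2)$ takes the same positive value at
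$t_1$ and $t_2$. This is the amplitude cubic that limits locked states to three
clusters~\cite{NK,LOA}. We use the unoccupied third root $x$ as a coordinate:
\begin{equation}
t_1+t_2+x=s,\qquad t_1t_2+t_1x+t_2x=1 .
\label{eq:vieta}
\end{equation}
All three roots are less than $s$, so $s>0$, and Eq.~\eqref{eq:vieta} gives
$s\ge\sqrt3$. In the notation of Tab.~\ref{tab:abb}, the numbers
$\sigma,\varrho_1,\varrho_2$ are positive, with $\sigma\varrho_1=1+t_2^2$,
$\sigma\varrho_2=1+t_1^2$ and $\varrho_1\varrho_2=1+x^2$.

\begin{table}[h]
\centering
\caption{Abbreviations}
\label{tab:abb}
\begin{tabular}{lll}
\toprule
$m=1+\tau^2$ & $\sigma=t_1+t_2$ & $\varrho_j=s-t_j$\\
$V=\nu-1$ & $D=\sigma-2\tau$ & $e=x-\tau$\\
\bottomrule
\end{tabular}
\end{table}

The first equation in~\eqref{eq:self} says that the weights
$\pi_j=m\nu p_j/(1+t_j^2)$ sum to one and give the $t_j$ the mean $\tau$. These
weights are proportional to $p_j\varrho_j$. Since $\sum_j\pi_j(1+t_j^2)=m\nu$,
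the variance of the $t_j$ is $mV$. Hence
\begin{gather}
(t_1-\tau)(\tau-t_2)=mV>0,\qquad m\nu=\sigma(x+\tau),\qquad
(t_1-t_2)^2=D^2+4mV,
\label{eq:V}\\
\frac{p_1}{p_2}=\frac{(\tau-t_2)(1+t_1^2)}{(t_1-\tau)(1+t_2^2)},\qquad
p_1-p_2=\frac{V(4\tau+D)-D}{\nu\sqrt{D^2+4mV}} .
\label{eq:p}
\end{gather}

These steps can be reversed. Given admissible parameters, $\sigma>0$ and $V>0$,
define $t_1,t_2,x,p_1,p_2$ by Eqs.~\eqref{eq:V} and~\eqref{eq:p}. If
$\sigma+x=\gamma+\kappa\nu$, then $w_j=\sqrt{q\sigma(1+x^2)}/(t_j+i)$ is a
2-cluster state. Alternatively, we may prescribe $t_1>|t_2|$, $p_1$ and $\gamma$,
and read off $\tau,\nu,\kappa$ from Eq.~\eqref{eq:self}, provided the result is
admissible. As in Refs.~\cite{KGO,TWK}, we treat the $p_j$ as real parameters.

\section{Stability conditions}
\label{sec:stab}

By symmetry, the spectrum separates into transverse parts, which describe the
breakup of a cluster, and a longitudinal part~\cite{KGO}. Both are computed in
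Appendix~\ref{app:lin}. Transverse stability means
\begin{align}
t_1>x\quad&\text{and}\quad\gamma>t_1-\varrho_1 &&\text{for the inner cluster},
\label{eq:T1}\\
t_2<x\quad&\text{and}\quad\gamma>t_2-\varrho_2 &&\text{for the outer cluster}.
\label{eq:T2}
\end{align}
The second inequality in~\eqref{eq:T1} reads $t_1-t_2<x+\gamma$ and implies the
second one in~\eqref{eq:T2}. A cluster of one oscillator has no transverse
condition. To cover this case, our bounds use only the condition for the larger
cluster, while our constructions satisfy both.

The longitudinal eigenvalues, in units of $q$, solve
$\lambda^3+c_2\lambda^2+c_1\lambda+c_0=0$ with
\begin{align}
c_2&=4(x+\gamma)-2\nu(\gamma-\tau),\label{eq:c2}\\
c_1&=(1+\gamma^2)\,\Theta+4M,\label{eq:c1}\\
c_0&=2(1+\gamma^2)\left[2V(2-\sigma x)(\gamma-x)+D(D-e)(\sigma+\nu e)\right],
\label{eq:c0}
\end{align}
where
\begin{align*}
\Theta&=D(\sigma+\nu e)-2\sigma x+4\nu\tau x
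       =D(D-e)+V\left[4\tau^2+(\sigma+2\tau)e\right],\\
M&=2-2\tau^2-mV+e^2-D(\sigma+2x)+(\gamma-\tau)\left[(1-V)s-\nu\tau\right].
\end{align*}
By the Routh-Hurwitz criterion, longitudinal stability is equivalent to $c_2>0$
and $c_1c_2>c_0>0$.

\section{Bistability and the one-quarter bound}
\label{sec:quarter}

\begin{theorem}
\label{thm:main}
Fix $N$ and a cluster-size distribution with $p<1/2$. Equation~\eqref{eq:sle}
has a reversed pair with this distribution for some $(\br,\bi,\gamma)$ if and
only if $p>1/4$. In that case, it has one for an open set of parameters.
\end{theorem}

We label a stable state I if the majority is in the inner cluster, and O if it is
in the outer cluster. Let $\tL$ and $\tS$ be the coordinates of the larger and
the smaller cluster. The function $f(t)=(s-t)(st-1)$ sums to zero over the three
roots, and $f(t_1)-f(t_2)=(t_1-t_2)(1+sx)$, with the same formula for the other
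pairs of roots. Since $\tau$ is the mean of the $t_j$ with weights
$p_j\varrho_j$, we obtain
\begin{equation}
(\tau s-1)\sum_jp_j\varrho_j=\sum_jp_jf(t_j)
=\tfrac13(\tL-x)(1+s\tS)+\left(\tfrac13-p\right)(\tL-\tS)(1+sx).
\label{eq:id}
\end{equation}

\begin{lemma}
\label{lem:O}
An O state with $p\le1/3$ has $\tau s<1$, and hence $\tau<1/\sqrt3$. If
$\tau>0$, it also has $D>0$ and $V<D/(4\tau+D)<1$.
\end{lemma}

\begin{proof}
Here $\tL=t_2$ is less than both $t_1$ and $x$. Since $t_1+t_2$ and $x+t_2$ are
positive, so are $t_1$ and $x$. The right side of Eq.~\eqref{eq:id} is thus
negative. The last claim follows from $p_1<p_2$ in Eq.~\eqref{eq:p}, because
$4\tau+D=\sigma+2\tau>0$.
\end{proof}

\subsection{No reversed pairs for $p\le1/4$}

We prove slightly more: \emph{an I state with $p\le1/4$ never coexists with an O
state with $p\le1/3$, even if their cluster sizes differ.} Suppose they do. The
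two states share $\gamma,\tau,\kappa$, and other symbols without a label refer to
the I state. Put
\[
A=\frac{t_1-\tau}{\sqrt m},\quad B=\frac{\tau-t_2}{\sqrt m},\quad
C=\frac{\tau}{\sqrt m},\quad R=\frac{\varrho_1}{\sqrt m},\quad
\delta=1-2C,\quad \psi(y)=\frac{(y-1)^2}{y}.
\]
Then $V=AB$, and $\delta>0$ by Lemma~\ref{lem:O}. Equation~\eqref{eq:p} reads
$p_1/p_2=(A+1/A+2C)/(B+1/B-2C)$, so $p_1\ge3p_2$ means
\begin{equation}
\psi(A)\ge3\psi(B)+4\delta .
\label{eq:psi}
\end{equation}

\paragraph{Step 1: $V>1$.}
From $t_1>x$ we get $\sigma^2>\sigma\varrho_1=1+t_2^2$. As $2C<1$, this implies
$1+A-B>\sqrt{1-B+B^2}$. Squaring gives $B<B_0=A(A+2)/(2A+1)$. If $A\le1$, then
$B_0\le1$ and
\[
3\psi(B)>3\psi(B_0)=\frac{3(1+A)^2}{(A+2)(2A+1)}\,\psi(A)\ge\psi(A),
\]
contrary to~\eqref{eq:psi}. So $A>1$, and~\eqref{eq:psi} yields $1/A<B<A$. In
particular $V>1$. The relations $p_1\varrho_1A=p_2\varrho_2B$ and
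$\varrho_2-\varrho_1=t_1-t_2$ now give
\begin{equation}
R\le\frac{B(A+B)}{3A-B}<B .
\label{eq:R}
\end{equation}

\paragraph{Step 2: $\delta<1/3$ and $A<4+\sqrt6$.}
The condition $c_2>0$ reads $(V-1)(\gamma-\tau)<2(x+\tau)$. We have
$x+\tau=\sqrt m\,(R+B)$, and $\gamma-\tau>\sqrt m\,(A-R)$ by~\eqref{eq:T1}.
Eliminating the shear leaves
\begin{equation}
A(V-1)<2B+(V+1)R .
\label{eq:trace}
\end{equation}
If $A<3$, then $4\delta\le\psi(A)<4/3$ and the claim holds.

Let $A\ge3$. Then $3\psi(2A/3)-\psi(A)=A+7/(2A)-4>0$, so $B<2A/3$,
and~\eqref{eq:R} gives $R<5B/7$. Multiplying~\eqref{eq:trace} by $7A$ shows
\[
H(V):=7A^2(V-1)-V(19+5V)<0 .
\]
The function $H$ is concave, with $H(2)=7A^2-58>0$ and
$H(2A^2/3)=A^2(22A^2-177)/9>0$. Since $V<2A^2/3$, it follows that $V<2$. Thus
$\psi(B)>\psi(A/2)$, and~\eqref{eq:psi} gives
\[
0<4\delta<4-\frac A2-\frac5A\le4-\sqrt{10}.
\]
This implies both claims. In particular $C>1/3$, so $\tau>0$.

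\paragraph{Step 3: comparison with the O state.}
By Lemma~\ref{lem:O} and Step 1, $1<\nu_\rO<2<\nu$. Both states satisfy the
second equation in~\eqref{eq:self}. If $\kappa\ge0$, then~\eqref{eq:T1} and
$s=t_1+\varrho_1$ give
\[
s_\rO\ge\gamma+\kappa=\frac{V\gamma+s}{V+1}>t_1-\frac{V-1}{V+1}\,\varrho_1 .
\]
If $\kappa<0$, the same bound follows from $s_\rO>s>t_1$. We combine it with
$s_\rO<1/\tau$, divide by $\sqrt m$, and use $R<B$, Step 2 and~\eqref{eq:psi}:
\[
A-\frac{V-1}{V+1}\,B<\frac1C-2C=1+\delta+\frac{2\delta}{1-\delta}
\le1+4\delta\le1+\psi(A)-3\psi(B).
\]
That is, $1-1/A+3\psi(B)<B(AB-1)/(AB+1)$.

\paragraph{Step 4: contradiction.}
Multiply by $AB+1$ and put $u=B-1$. This gives
\[
2Au^2-Au+1-\frac1A<-\frac{3u^2}{B}\le0 .
\]
The discriminant $A^2-8A+8$ of the left side must be positive. As
$A<4+\sqrt6$, this forces $A<4-2\sqrt2<1.2$. The inequality also requires
$u>(A-1)/A^2$, whereas~\eqref{eq:psi} and $B<A$ give $u<(A-1)/\sqrt3$. Hence
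$A>3^{1/4}>1.3$, a contradiction.

\subsection{Reversed pairs for every $p>1/4$}

For given $\sigma>2\tau>0$ we choose the admissible parameters
\begin{equation}
\gamma=\sigma-\tau,\qquad\kappa=m/\sigma .
\label{eq:surface}
\end{equation}
By Eq.~\eqref{eq:V}, the condition $s=\gamma+\kappa\nu$ then holds for
\emph{every} $V>0$. We obtain a line of 2-cluster states, with sizes given by
Eq.~\eqref{eq:p}. Table~\ref{tab:fam} lists three choices of $(\sigma,\tau)$.
Since $81/266>7/23$, they cover all of $1/4<p<1/2$.

\begin{table}[h]
\centering
\caption{Parameters used to construct reversed pairs}
\label{tab:fam}
\begin{tabular}{lllll}
\toprule
 & $\sigma$ & $\tau$ & range & $p$\\
\midrule
(i) & $(v+1)/\sqrt{2v+1}$ & $1/\sqrt{2v+1}$ & $1<v\le2$
 & $\frac{v}{3v+1}\in(\frac14,\frac27]$\\[3pt]
(ii) & $3/\sqrt5$ & $T/\sqrt5$ & $\frac{11}{13}\le T\le1$
 & $\frac{3(5-T)}{7(5+T)}\in[\frac27,\frac{81}{266}]$\\[3pt]
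(iii) & $36/25$ & $21/40$ & & any $p\in[\frac7{23},\frac12)$\\
\bottomrule
\end{tabular}
\end{table}

Appendix~\ref{app:pairs} shows that in case (iii) the line contains both states
of a reversed pair. For $p\le7/23$ we use cases (i) and (ii). There the line
contains an O state and a second state with the same sizes and an inner
majority. The second state is longitudinally stable and satisfies~\eqref{eq:T2}.
It lies on the boundary of~\eqref{eq:T1}, with $t_1=x$ and
$\gamma\ge t_1-\varrho_1$.

Keep $p_1$ and $t_2$ of the second state fixed and increase $t_1$ slightly. Then
$x=(1-t_1t_2)/(t_1+t_2)$ decreases. After a slight increase of $\gamma$, both
inequalities in~\eqref{eq:T1} are strict. The resulting change of $\beta$ is
small, so all other stability conditions persist, and so does the O state. We
have a reversed pair, and it persists on an open set of parameters. This
completes the proof of Theorem~\ref{thm:main}.

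In the original parameters, family (i) is
\[
\gamma=\frac{v}{\sqrt{2v+1}},\qquad
\beta=\frac{v-1}{v+1}-i\,\frac{3v+1}{(v+1)\sqrt{2v+1}} .
\]
It lies on the Benjamin-Feir surface $|\beta|^2+2(\br+\gamma\bi)=0$. As
$p\to1/4$, it tends to the cluster singularity for $\gamma=1/\sqrt3$. The I state
does not approach synchrony, however: its amplitude ratio tends to $\sqrt3$ and
its phase difference to $\pi/2$. A local center manifold therefore cannot
contain it.

Case (iii) is the point $\gamma=0.915$, $\beta\approx0.306-1.160i$. For the
ensemble size $N=16$ of Ref.~\cite{KFHK}, it gives a reversed pair with the
distribution $5:11$, which the bound $1/3$ would exclude.

\section{Bistability near and far from the cluster singularity}
\label{sec:third}

The bound $1/3$ does hold for the full system in part of parameter space.
Elsewhere it fails even for states that are close to synchrony.

\begin{theorem}
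\label{thm:third}
\textup{(a)} If $\br\ge1$ and $\gamma^2\le3+2\sqrt3$, then every reversed pair
has $p>1/3$, for all $\bi$ and $N$.

\textup{(b)} Let $0<\gamma\le\sqrt3$. Arbitrarily close to the cluster
singularity there are couplings $\beta$ at which reversed pairs exist for all
$p$ in an open interval containing $1/3$. Both states can be taken arbitrarily
close to the synchronized solution.
\end{theorem}

The proof is in Appendix~\ref{app:third}. The cluster singularity has
$\br=(\sqrt3\gamma-1)/2$. For the value $\gamma=2$ used in
Refs.~\cite{KFHK,TWK}, it lies in the interior of the region in (a). Taking
$\gamma=\sqrt3$ in (b) shows that the constant $1$ in (a) cannot be lowered.

One may also ask for two stable states with the same cluster sizes and the
\emph{same} order of the amplitudes. For these there is no positive lower bound,
as we show in Appendix~\ref{app:shear}.

\begin{theorem}
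\label{thm:shear}
There is $p_0>0$ such that, for every distribution with $p<p_0$,
Eq.~\eqref{eq:sle} has two I states with this distribution and different
frequencies for an open set of parameters. One can take $\br=1$ and
$\gamma\sim1/(2\sqrt p)$ as $p\to0$.
\end{theorem}

\section{Conclusion and Outlook}

We have determined exactly which cluster sizes admit a reversed pair in the
Stuart-Landau ensemble: those with more than a quarter of the oscillators in each
cluster. The value $1/3$ from the cubic truncation remains a valid bound for
$\br\ge1$ at moderate shear, but it is not independent of the parameters. Without
the reversal of the amplitudes, bistability reaches arbitrarily unbalanced
distributions.

Our results concern phase-locked states. Whether a similar bound governs the
modulated 2-cluster states of Ref.~\cite{TWK} is open. We have also not found the
best $p_0$ in Theorem~\ref{thm:shear}. If it exceeds $1/4$, then every unbalanced
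distribution is bistable somewhere in parameter space.

\appendix

\section{Linearization}
\label{app:lin}

Write an oscillator of cluster $j$ as $w_j(1+\xi)e^{i\omega t}$ and the mean as
$Z(1+\zeta)e^{i\omega t}$. With time measured in units of $1/q$,
Eq.~\eqref{eq:fix} gives
\[
\dot\xi=c\left[(t_j+i)(\xi-\zeta)-2\varrho_j\re\xi\right].
\]
Perturbations with zero sum in cluster $j$ have $\zeta=0$. They yield $N_j-1$
copies of a real $2\times2$ block with trace $2(t_j-\varrho_j-\gamma)$ and
determinant
\[
|c|^2(1+t_j^2-2t_j\varrho_j)=|c|^2(t_j-t_{3-j})(t_j-x).
\]
This proves~\eqref{eq:T1} and~\eqref{eq:T2}.

Perturbations $\xi_j$ that are constant on each cluster have
$\zeta=h\sum_jp_j\xi_j/(t_j+i)$, where $h=\nu(\tau+i)$. Put $k_j=t_j+i-p_jh$.
Then
\[
\dot\xi_1=c\left[k_1(\xi_1-\xi_2)-2\varrho_1\re\xi_1\right],\qquad
\dot\xi_2=c\left[k_2(\xi_2-\xi_1)-2\varrho_2\re\xi_2\right].
\]
Let $k=k_1+k_2=\sigma-\nu\tau+i(2-\nu)$. In the variables
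$(\re\xi_1,\re\xi_2,\im(\xi_1-\xi_2))$, the Jacobian has the columns
$\mathbf u-2\varrho_1\mathbf v_1$, $-\mathbf u-2\varrho_2\mathbf v_2$ and
$\mathbf w$, where
\begin{align*}
\mathbf u&=(\re ck_1,\,-\re ck_2,\,\im ck), & \mathbf v_1&=(1,0,\gamma),\\
\mathbf w&=(-\im ck_1,\,\im ck_2,\,\re ck), & \mathbf v_2&=(0,1,-\gamma).
\end{align*}
One has $\det(\mathbf v_j,\mathbf u,\mathbf w)=-|c|^2\re(ck_{3-j}\bar k)$ and
$\det(\mathbf v_1,\mathbf v_2,\mathbf w)=|c|^2\re k$. Put
$J=\varrho_1k_1+\varrho_2k_2$ and $E=\varrho_1k_2+\varrho_2k_1$. The trace, the
principal minors and the determinant give
\begin{align*}
c_2&=2(\sigma+2x-\re ck),\\
c_1&=|c|^2\left(|k|^2-2\re J\right)+4\left(1+x^2-\re cE\right),\\
c_0&=2|c|^2\left[\re(cE\bar k)-2(1+x^2)\re k\right].
\end{align*}
The relation $m\nu=\sigma(x+\tau)$ implies
\[
\nu\sum_jp_j\varrho_j=\frac{\sigma(1+x^2)}m=\sigma+\nu e,\qquad
|k|^2=\sigma^2-4V+\nu\sigma e,
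\]
and from these
\[
J=(x-i)(k-\sigma),\qquad E=(s+i)k+\sigma(x-i),\qquad
|k|^2+2x\re k-2\im k=D(\sigma+\nu e).
\]
Substitution gives Eqs.~\eqref{eq:c2} and~\eqref{eq:c1}. For Eq.~\eqref{eq:c0},
write $c=(1+ix)+i(\gamma-x)$ and use
\begin{align*}
\im(E\bar k)&=-2V(2-\sigma x),\\
\re\left[(1+ix)E\bar k\right]-2(1+x^2)\re k
&=\sigma D(\sigma+\nu e)-\nu D(1+x^2)=D(D-e)(\sigma+\nu e).
\end{align*}

\section{Stability of the constructed pairs}
\label{app:pairs}

Under Eq.~\eqref{eq:surface} we have $\gamma-\tau=D$ and $\gamma-x=D-e$. The
second inequality in~\eqref{eq:T1} becomes $t_1-t_2<\sigma+e$, and
\begin{align*}
c_2&=4(\sigma+e)-2\nu D, &
M&=2-2\tau^2-mV+e^2-D\left[V\sigma+\nu(x+\tau)\right],\\
c_0&=2(1+\gamma^2)(D-e)\Lambda, &
\Lambda&=2V(2-\sigma x)+D(\sigma+\nu e).
\end{align*}

\subsection{Inner majority in case (i)}

Take $V=v$. Then $t_1=x=\sqrt{2v+1}$ and $t_2=-v/x=-\gamma$. Thus
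$p_1/p_2=(2v+1)/v$, $\gamma=t_1-\varrho_1$, and~\eqref{eq:T2} holds. We find
$\Theta=(v+1)^2$ and $x^2M=(v+1)(2+3v-3v^2)$, so that
\[
c_2=\frac{2(3+6v-v^2)}x,\qquad
c_1=\frac{(v+1)(3-v)(3+6v-v^2)}{x^2},\qquad
c_0=\frac{2(v+1)^3(v-1)^2}{x^3}.
\]
For $1<v\le2$ all three are positive. Moreover $c_1c_2>c_0$, because
\[
(3-v)(3+6v-v^2)^2\ge64>9\ge(v^2-1)^2 .
\]

\subsection{Inner majority in case (ii)}

Take $t_1=x=\sqrt5$ and $t_2=-2/\sqrt5$. Then $p_2$ has the value in
Tab.~\ref{tab:fam}, and $\nu=3(5+T)/(5+T^2)\in[3,3.07]$. Also
$\gamma=(3-T)/\sqrt5\ge-t_2=t_1-\varrho_1$, and~\eqref{eq:T2} holds. For
$11/13\le T\le1$,
\[
-1\le\Lambda=\frac{2(T^2-21T+17)}{5+T^2}<0,\qquad
D-e=-\frac{2+T}{\sqrt5},\qquad 0<\gamma<1,
\]
so $0<c_0<6$. Using $3\le\nu\le3.07$, we further obtain
\begin{align*}
\sqrt5\,c_2&=4(8-T)-2\nu(3-2T)>19,\\
25(1+\gamma^2)\Theta&\ge(T^2-6T+14)(6T^2+15T+24)\\
&=336+66T+3T^2(3-2T)(2-T)>390,\\
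5M&=25-13T-(3-2T)\left[\nu(8+T)-3\right]\\
&\ge-39.68+20.91T+6.14T^2>-18 .
\end{align*}
Hence $c_2>8$ and $c_1>15.6-14.4>1$, which gives $c_1c_2>c_0$.

\subsection{Outer majority in cases (i) and (ii)}

Both families satisfy
\begin{gather*}
\tfrac2{\sqrt3}<\sigma\le\tfrac3{\sqrt5},\qquad 0.37<\tau<\tfrac1{\sqrt3},\qquad
0<D<0.59,\qquad 0<\gamma<1,\\
4\sigma\tau\le2m\le\sigma(\sigma+2\tau).
\end{gather*}
By Eq.~\eqref{eq:p}, $p_2-p_1\to1$ as $V\to0$, while at $V=1/9$
\[
p_2-p_1=\frac{8D-4\tau}{10\sqrt{D^2+4m/9}}<\frac{5.6D}{15D}<\frac9{23}.
\]
So every $p_1\le7/23$ is attained at some $V<1/9$. For this state, $p_1<p_2$
gives $1<\nu<2\sigma/(\sigma+2\tau)$. Since $x+\tau=m\nu/\sigma$, it follows that
$0<e<D$. Therefore $t_2<\tau<x<\sigma-\tau<t_1$. Also
$(t_1-t_2)^2=D^2+4mV<1<\sigma^2$, so~\eqref{eq:T1} and~\eqref{eq:T2} hold.

The inequalities $0<e<D$ and $\sigma x<2$ make $\Theta$, $\Lambda$ and $c_0$
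positive. Furthermore,
\[
M>\frac43-\frac4{27}
-0.59\left(\frac1{3\sqrt5}+\frac{100}{81}\cdot\frac2{\sqrt3}\right)>\frac14,
\qquad c_2>\frac8{\sqrt3}-\frac{20}9\cdot0.59>3 .
\]
Since $\nu D<\sigma$, we have $(D-e)(\sigma+\nu e)\le D\sigma$. Thus
$c_0\le4D(4V+D\sigma)<3<c_1c_2$, and the state is stable.

\subsection{Both states in case (iii)}

Here $D=0.39$ and $\gamma=0.915$. Let $e$ range over $[-0.12,\,0.39)$, so that
$0.405\le x<0.915$. On this interval
\[
(x-t_1)(x-t_2)=x^2-2.88x+1<0,\qquad
(\sigma+e)^2-(t_1-t_2)^2=0.976-2.88e+e^2>0 .
\]
Hence~\eqref{eq:T1} and~\eqref{eq:T2} hold. The remaining quantities are
polynomials in $e$ with rational coefficients, given here to four decimals:
\begin{align*}
V&=0.1853+1.1289e, & c_1&=3.1465-9.5763e+7.4032e^2,\\
c_2&=4.8355+3.1195e, & \Lambda&=1.0226+2.7372e-2.8109e^2 .
\end{align*}
They satisfy $V>0.04$, $c_2>4.4$, $c_1>0.5$ and $\Lambda>0.6$, with margins well
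above the rounding error. Moreover
\[
0<c_0<3.68\,(0.39-e)(1.03+2.74e)<1.5<c_1c_2 .
\]
All these states are therefore stable. By Eq.~\eqref{eq:p}, $p_1-p_2$ is below
$-0.397$ at $e=-0.12$ and exceeds $0.392$ near $e=0.39$. It thus takes every
value in $[-9/23,\,9/23]$, which gives a reversed pair for each
$p\in[7/23,\,1/2)$.

\section{Proof of Theorem~\ref{thm:third}}
\label{app:third}

Put $a=\tL-\tau$ and $b=\tS-\tau$, so that $a+b=D$ and $ab=-mV$. Define
\begin{align*}
Q&=\tfrac2m\left[b(1+\tL^2)+2a(1+\tS^2)\right]=(2-V)(2a+b)-3V(4\tau+b),\\
\Psi&=V(9\tau^2-1+3\tau D).
\end{align*}
By Eq.~\eqref{eq:p}, $p\le1/3$ is equivalent to $aQ\le0$, with equality at
$p=1/3$. Equation~\eqref{eq:vieta} gives
$2\sigma(\tL-x)=(2a+b)(4\tau+a)-3mV-2(1-3\tau^2)$. Eliminating $2a+b$, we obtain
\begin{equation}
2(2-V)\,\sigma(\tL-x)=(4\tau+a)\,Q+4\left[\Psi-(1-3\tau^2)\right].
\label{eq:Psi}
\end{equation}

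\subsection{Part (a)}

Suppose there is a reversed pair with $p\le1/3$. Since $\kappa\le0$, both states
have $s\le\gamma$. For each root $t$ in Eq.~\eqref{eq:vieta} the other two roots
are real, which gives $3t^2-2st+4\le s^2$. If $t<-1/s$, this would imply
$s^4-6s^2-3>0$, contrary to $s^2\le3+2\sqrt3$. Thus $1+st\ge0$ for every root.

Equation~\eqref{eq:id} and Lemma~\ref{lem:O} now yield
$\tau s_\rO<1\le\tau s_\rI$. Hence $\tau\ge1/\gamma>1/3$ and $s_\rO<s_\rI$. By
Eq.~\eqref{eq:self}, this requires $\kappa<0$ and $V_\rI<V_\rO<1$.

For the I state, $a>0$, $Q\le0$ and $\tL>x$. So Eq.~\eqref{eq:Psi} gives
$\Psi_\rI>1-3\tau^2>0$. For the O state, $Q\ge0$ and $\tL<x$. Since $D_\rO>0$, it
also has $a^2<mV_\rO<m<16\tau^2$, so $\Psi_\rO<1-3\tau^2$. Together with
$V_\rI<V_\rO$, these inequalities force $D_\rI>D_\rO>0$. But then
Eq.~\eqref{eq:p} gives
\[
V_\rI>\frac{D_\rI}{4\tau+D_\rI}>\frac{D_\rO}{4\tau+D_\rO}>V_\rO ,
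\]
a contradiction.

\subsection{Part (b)}

Fix $\gamma$, and fix $\tau>0$ by $1-3\tau^2=3\varepsilon^2$ with small
$\varepsilon>0$. The condition $p=1/3$ reads $m(2a+b)+ab(6\tau+a+2b)=0$. By the
implicit function theorem, it defines a smooth curve $b=-2a+O(a^2)$. Each point
of this curve with $a\ne0$ is a state for the parameter
$\kappa(a)=(s-\gamma)/\nu$.

Equation~\eqref{eq:V} gives $s=3\tau+(D^2+3\varepsilon^2+mV)/\sigma$. For
$|a|\le2\varepsilon$ we find
\begin{gather*}
D=-a+O(a^2),\qquad e=a+O(\varepsilon^2),\qquad
V=\tfrac32a^2+O(\varepsilon^3),\\
\Psi=3a^2+O(\varepsilon^3),\qquad
\kappa(a)=\sqrt3-\gamma+\tfrac32\gamma a^2+O(\varepsilon^3).
\end{gather*}
These parameters are admissible and tend to the cluster singularity as
$\varepsilon\to0$.

Since $\Psi''(a)=6+O(\varepsilon)$, the equation $\Psi=3\varepsilon^2$ has exactly
two solutions $a_\pm=\pm\varepsilon+O(\varepsilon^2)$ in this range. At both,
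$\tL=x$ by Eq.~\eqref{eq:Psi}, and so $s=1/\tau>\gamma$ by Eq.~\eqref{eq:id}.
Because $D(a_+)<0<D(a_-)$, the equality $\Psi(a_+)=\Psi(a_-)$ implies
$V(a_+)>V(a_-)$. Consequently
\[
\kappa(0)<\kappa(a_+)<\kappa(a_-).
\]
There is thus an $a_0\in(a_-,0)$ with $\kappa(a_0)=\kappa(a_+)$, and
$a_0=-\varepsilon+O(\varepsilon^2)$. The states $a_0$ and $a_+$ belong to the same
parameters and have reversed amplitudes.

For both states, as $\varepsilon\to0$,
\[
c_2\to2(\gamma+\sqrt3),\qquad c_1\to\tfrac83(1+\sqrt3\gamma),\qquad
c_0=8\gamma(1+\gamma^2)\varepsilon^2+O(\varepsilon^3),
\]
so they are longitudinally stable. The second inequalities in~\eqref{eq:T1}
and~\eqref{eq:T2} hold because $t_j-\varrho_j\to-1/\sqrt3$. The smaller clusters
are stable because $\tS-x=-3a+O(\varepsilon^2)$. At $a_0$ we have
$\Psi<3\varepsilon^2$, so $\tL<x$ and this state is stable.

At $a_+$ we have $t_1=x$. Increasing $t_1$ slightly at fixed $t_2,p_1,\gamma$
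makes this state stable as well, while the other one persists. The resulting
reversed pair has $p=1/3$ and persists under small changes of $p$.

\section{Proof of Theorem~\ref{thm:shear}}
\label{app:shear}

Let $\kappa=0$, so that $\br=1$ and $s=\gamma$, and let $s\to\infty$. The second
inequalities in~\eqref{eq:T1} and~\eqref{eq:T2} reduce to $\varrho_j>0$ and always
hold.

For the first state, take $V=1/4$, $x=3/(2s)$ and $\sigma=s-x$. Let $\tau$ be the
larger root of $\frac54(1+\tau^2)=\sigma(x+\tau)$. Then
$\tau=\frac45s+O(1/s)$, so the parameters are admissible. Since
$t_1t_2\to-1/2$, we have $t_1\sim s$ and $t_2\sim-1/(2s)$, and thus $t_2<x<t_1$.
Equation~\eqref{eq:p} gives $p_2\sim1/(4s^2)$. By continuity, $p_2$ takes every
sufficiently small positive value. Using
$\sigma+\nu e=\sigma(1+x^2)/m\sim25/(16s)$, we find $\Theta\to33/16$,
$M\sim-s^2/4$ and
\[
c_2\sim\tfrac72s,\qquad c_1\sim\tfrac{17}{16}s^2,\qquad c_0\sim\tfrac18s^3 .
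\]
This state is stable for large $s$.

For the second state, keep $s$ and $\tau$, and put $t_1=\tau+\alpha$ with
$0<\alpha\le1$. Determine $t_2<x$ from Eq.~\eqref{eq:vieta} and $V$ from
Eq.~\eqref{eq:V}. Uniformly in $\alpha$,
\[
\frac{t_2}s\to\hat t=\frac{1-\sqrt{17}}{10},\qquad
\frac xs\to\hat x=\frac{1+\sqrt{17}}{10}<\frac45,\qquad V=O(1/s).
\]
In particular $\sigma>0$ and $t_2<x<t_1$. As $\alpha$ runs from $0$ to $1$, $p_2$
runs from $0$ to a value of order $1/s$. For some $\alpha$ it therefore equals the
value for the first state. With $\Pi=(\hat t-\frac45)(\hat t-\hat x)>0$,
\[
c_2/s\to4\hat x+\tfrac{18}5,\qquad c_1/s^4\to\Pi,\qquad c_0/s^5\to\tfrac25\Pi,
\]
so the second state is stable too. The two states have different values of $\nu$,
hence of $\mu=cg(s+i)/\nu$ and of $\omega$. Both persist on an open set of
parameters.

\begin{thebibliography}{99}

\bibitem{HR} V.~Hakim and W.-J.~Rappel. Dynamics of the globally coupled complex
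Ginzburg-Landau equation. \emph{Phys. Rev. A} 46, R7347 (1992).

\bibitem{NK} N.~Nakagawa and Y.~Kuramoto. From collective oscillations to
collective chaos in a globally coupled oscillator system. \emph{Physica D} 75, 74
(1994).

\bibitem{Banaji} M.~Banaji. Clustering in globally coupled oscillators.
\emph{Dynamical Systems} 17, 263 (2002).

\bibitem{KHK} F.~P.~Kemeth, S.~W.~Haugland and K.~Krischer. Cluster singularity:
the unfolding of clustering behavior in globally coupled Stuart-Landau
oscillators. \emph{Chaos} 29, 023107 (2019).

\bibitem{KFHK} F.~P.~Kemeth, B.~Fiedler, S.~W.~Haugland and K.~Krischer.
2-cluster fixed-point analysis of mean-coupled Stuart-Landau oscillators in the
center manifold. arXiv:2010.06221 (2020).

\bibitem{GS} M.~Golubitsky and I.~Stewart. \emph{The Symmetry Perspective}.
Birkh\"auser (2002).

\bibitem{DS} A.~P.~S.~Dias and I.~Stewart. Secondary bifurcations in systems with
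all-to-all coupling. \emph{Proc. R. Soc. Lond. A} 459, 1969 (2003).

\bibitem{FHKK} B.~Fiedler, S.~W.~Haugland, F.~P.~Kemeth and K.~Krischer. Global
heteroclinic rebel dynamics among large 2-clusters in permutation equivariant
systems. arXiv:2008.06944 (2020).

\bibitem{AEK} D.~G.~Aronson, G.~B.~Ermentrout and N.~Kopell. Amplitude response of
coupled oscillators. \emph{Physica D} 41, 403 (1990).

\bibitem{RLS} A.~R\"ohm, K.~L\"udge and I.~Schneider. Bistability in two simple
symmetrically coupled oscillators with symmetry-broken amplitude- and
phase-locking. arXiv:1712.01610 (2017).

\bibitem{KGO} W.~L.~Ku, M.~Girvan and E.~Ott. Dynamical transitions in large
systems of mean field-coupled Landau-Stuart oscillators: extensive chaos and
cluster states. \emph{Chaos} 25, 123122 (2015).

\bibitem{TWK} N.~Thom\'e, M.~Wolfrum and K.~Krischer. Hierarchical clustering in
mean-field coupled Stuart-Landau oscillators. arXiv:2503.13616 (2025).

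\bibitem{LOA} W.~S.~Lee, E.~Ott and T.~M.~Antonsen. Phase and amplitude dynamics
in large systems of coupled oscillators: growth heterogeneity, nonlinear frequency
shifts and cluster states. arXiv:1304.3974 (2013).

\end{thebibliography}
\end{document}
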